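\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}

\title{The percolation bound for Gibbs ball models\\ is strict and optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gibbs ball model is known to have at most one Gibbs state if its Papangelou intensity is bounded by some $\alpha$ below the critical intensity $\alpha_c$ of the Boolean model.
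We determine how far this bound can be moved for stationary models with bounded radii.
For every non-trivial interaction, of any order and possibly of infinite range, uniqueness and exponential mixing persist strictly beyond $\alpha_c$.
For interactions of range $R$, one margin works for all of them.
No margin works for all ranges: for every $\alpha>\alpha_c$ we construct a finite range model of labelled balls with two Gibbs states.
\end{abstract}

\noindent Keywords: disagreement percolation, Boolean model, unique Gibbs state, strict inequality, phase transition, continuum random cluster model

\tableofcontents

\section{Introduction}

Few criteria for the uniqueness of a Gibbs point process apply to interactions of arbitrary order.
One of them is the disagreement percolation of van den Berg and Maes~\cite{BM}, brought to the continuum in~\cite{HT,De,HTH}.
Hofer-Temmel and Houdebert~\cite{HTH} consider balls that interact only within connected components and whose Papangelou intensity is at most $\alpha$.
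They prove uniqueness for $\alpha<\alpha_c$, where $\alpha_c$ is the percolation threshold of the Boolean model.
Last and Otto~\cite{LO} completed the construction of the coupling and extended it to abstract spaces, and the theorem now covers general particles~\cite{BHLV,Be}.
All these versions require a non-percolating Boolean model.
For pair potentials there are further criteria, based on random connection models~\cite{BL}, Dobrushin's condition~\cite{HZ}, recursions~\cite{MP} and birth--death dynamics~\cite{BGP,GJ}.
Some of them pass $\alpha_c$, for example for hard spheres, but they use the pair structure.

This paper asks whether $\alpha_c$ is the right constant for the general class.
For stationary interactions and bounded radii we give an answer in three parts.
Every non-trivial model has a uniqueness region reaching strictly beyond $\alpha_c$.
Among models of range $R$, the gain is bounded below by a constant $\varepsilon(R)>0$ that does not depend on the interaction.
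Finally, phase transitions occur arbitrarily close to $\alpha_c$ when $R$ is large.
Thus $\alpha_c$ is the exact threshold of the whole class, although it is not the threshold of any finite range subclass.

The idea behind the gain is that an interaction must sometimes reject a Poisson ball.
This alone does not help, because the two coupled Gibbs processes may reject different balls.
We identify local patterns, called traps, in which both reject the same ball, whatever the boundary conditions and the interaction.
We then show that traps raise the percolation threshold.
This step follows the enhancement method of Aizenman and Grimmett~\cite{AG}, used in the continuum in~\cite{FPR,DP}.
The phase transition comes from a Widom--Rowlinson interaction transmitted along a supercritical Boolean cluster.
We treat it with the random cluster representation of~\cite{CCK,GH}; see~\cite{Ha} for Widom--Rowlinson models on general percolating graphs.

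Section~\ref{s:pre} fixes the setting, and Section~\ref{s:res} contains the results, applications and remaining questions.
Section~\ref{s:thin} builds the coupling.
Sections~\ref{s:trap} and~\ref{s:weak} prove uniqueness, and Section~\ref{s:opt} proves optimality.

\section{Preliminaries}\label{s:pre}

\subsection{Space}

Let $d\ge2$.
A \emph{ball} is a triple $X=(x,r,m)\in S:=\RR^d\times(0,1]\times[0,1]$ of a centre, a radius and a label.
Any bounded radii reduce to this case by scaling, and an interaction may ignore the labels.
Write $B(X)=B(x,r)$ for the closed Euclidean ball.
Two distinct balls are \emph{neighbours} if they intersect, and $N(X)$ is the set of neighbours of $X$ in $S$.
Paths and components of a configuration refer to this relation.
The diameter of a set of balls is that of its set of centres.
We identify $\Lambda\subseteq\RR^d$ with the set of balls centred in $\Lambda$, and write $\omega_\Lambda=\omega\cap\Lambda$.
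The symbol $|\cdot|$ denotes norm, cardinality or volume.

\subsection{Point processes}

Fix a probability law $Q$ for $(r,m)$ and let $\nu:=\mathrm{Leb}\otimes Q$.
For $\nu(U)<\infty$, let $\Pi_U$ be the Poisson law of intensity $\alpha\nu$ on $U$ and put $\MM_U:=e^{\alpha\nu(U)}\Pi_U$.
If $V\subseteq U$, then $\MM_V$ is the restriction of $\MM_U$ to configurations in $V$.
For a Poisson process $\eta$, the Mecke formula~\cite[Theorem 4.4]{LP} reads
\begin{equation}\label{e:mecke}
 \EE\sum_{\zeta\subseteq\eta_U}f(\zeta,\eta\setminus\zeta)=\int\EE f(\zeta,\eta)\,\MM_U(\dd\zeta),\qquad f\ge0 .
\end{equation}
Let $\alpha_c=\alpha_c(d,Q)\in(0,\infty)$ be the critical intensity for the existence of an infinite component.
We use two facts about the Boolean model of intensity $\beta\nu$.

\begin{Thm}[\cite{MR,Zi}]\label{t:sub}
If $\beta<\alpha_c$, there are $K,c>0$ such that a ball centred in a given unit cube is connected to a ball centred at distance at least $t$ from that cube with probability at most $Ke^{-ct}$.
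\end{Thm}

\begin{Thm}[\cite{PP}, {\cite[Proposition 10.13]{Pe}}]\label{t:sup}
Let all radii equal $1/2$, and let $\beta>\alpha_c$ and $a\in(0,1)$.
With probability tending to one as $t\to\infty$, the balls centred in a cube of side $t$ form exactly one component of diameter larger than $at$.
\end{Thm}

\subsection{Gibbs point processes}

Consider an additive Hamiltonian $H$ at activity $\lambda$, as in~\cite{HTH}, and a \emph{level} $\alpha>0$.
For a finite configuration $\pi$ and a configuration $\gamma$ disjoint from it, put
\[
 w(\pi\mid\gamma):=(\lambda/\alpha)^{|\pi|}e^{-H(\pi\mid\gamma)},\qquad w(\pi):=w(\pi\mid\emptyset).
\]
Then $w(\emptyset\mid\gamma)=1$, the Papangelou intensity is $\alpha w(X\mid\gamma)$, and additivity becomes
\begin{equation}\label{e:chain}
 w(\pi\cup\pi'\mid\gamma)=w(\pi\mid\gamma)\,w(\pi'\mid\gamma\cup\pi).
\end{equation}
From now on a model is a measurable $w$ with these properties, together with a level $\alpha$.
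The two hypotheses of~\cite{HTH} are
\begin{gather}
 w(X\mid\gamma)\le1,\tag{Dom}\\
 w(\pi\mid\gamma)=w(\pi)\quad\text{if no ball of $\pi$ meets a ball of $\gamma$.}\tag{Loc}
\end{gather}
If the local energy is bounded below by $-b$, one takes $\alpha=\lambda e^{b}$, and $w$ does not depend on $\lambda$.
By (Dom) and~\eqref{e:chain}, $w(\pi\mid\gamma)$ lies in $[0,1]$ and is decreasing in $\pi$.

We call $w$ \emph{admissible} if it is translation invariant and satisfies (Dom) and (Loc).
It has \emph{range} $R$ if $w(X\mid\gamma)$ depends on $\gamma$ only through the balls centred in $B(x,R)$.
It is \emph{trivial} if $w(\pi)=1$ for almost every finite $\pi$, so that the model with empty boundary condition is the Poisson process $\Pi$.

For a Borel set $U\subseteq S$ with bounded set of centres and $\gamma$ outside $U$, the specification is the probability measure
\[
 \mu_{U,\gamma}(\dd\xi)\propto w(\xi\mid\gamma)\,\MM_U(\dd\xi).
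\]
A \emph{Gibbs state} is a law having these conditional distributions.

The density of $\mu_{U,\gamma}$ with respect to $\Pi_U$ is at most $e^{\alpha\nu(U)}$.
Weak$^*$ compactness in $L^\infty(\Pi_U)$ therefore gives the following standard fact.
If a sequence of laws has the conditional distributions $\mu$ in regions increasing to $\RR^d$, then a subsequence converges on all local Poisson integrable functions.
If $w$ has finite range, the limit is a Gibbs state.
In particular, Gibbs states then exist.

\section{Results and discussion}\label{s:res}

\subsection{Uniqueness and its limit}

\begin{Def}
A model is \emph{mixing} if there are $K,c>0$ such that
\begin{equation}\label{e:mix}
 |\mu_{\Lambda_2,\gamma^1}(E)-\mu_{\Lambda_2,\gamma^2}(E)|\le K\,n(\Lambda_1)\,e^{-c\dist(\Lambda_1,\Lambda_2^c)}
\end{equation}
for all bounded Borel sets $\Lambda_1\subseteq\Lambda_2$, all boundary conditions $\gamma^1,\gamma^2$ and all events $E$ determined by the balls centred in $\Lambda_1$.
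Here $n(\Lambda_1)$ is the number of unit lattice cubes meeting $\Lambda_1$.
\end{Def}

Integrating over $\gamma^1$ and $\gamma^2$ shows that a mixing model has at most one Gibbs state.
Our first result moves the bound $\alpha<\alpha_c$ of~\cite[Theorems 3.2--3.4]{HTH} past the percolation threshold.

\begin{Thm}\label{t:one}
For every non-trivial admissible $w$ there is $\varepsilon>0$ such that the model is mixing at every level $\alpha\le\alpha_c+\varepsilon$.
In particular, it has at most one Gibbs state at these levels.
\end{Thm}

For a given range, the margin does not depend on the interaction.

\begin{Thm}\label{t:two}
For every $R<\infty$ there is $\varepsilon=\varepsilon(d,Q,R)>0$ such that every admissible $w$ of range $R$ is mixing, and has exactly one Gibbs state, at every level $\alpha\le\alpha_c+\varepsilon$.
\end{Thm}

One would like a single margin for all admissible $w$.
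This is impossible.
Let $Q_0$ be the law with radius $1/2$ and a uniform label.

\begin{Thm}\label{t:three}
Let $Q=Q_0$.
For every $\alpha>\alpha_c$ there is an admissible, isometry invariant $w$ of finite range with at least two Gibbs states at level $\alpha$.
\end{Thm}

Let $\alpha^*(R)$ be the supremum of those $a$ for which every admissible $w$ of range $R$ has a unique Gibbs state at all levels up to $a$.
It is non-increasing in $R$, so Theorems~\ref{t:two} and~\ref{t:three} combine as follows.

\begin{Cor}
For $Q=Q_0$ we have $\alpha^*(R)>\alpha_c$ for all $R$, and $\lim_{R\to\infty}\alpha^*(R)=\alpha_c$.
\end{Cor}

The uniqueness theorems follow from two statements about the quantity
\[
 \delta_L(w,\alpha):=\int\bigl(1-w(\pi)\bigr)\,\Pi_{[0,L)^d}(\dd\pi).
\]

\begin{Prop}\label{p:strong}
For all $L,\delta>0$ there is $\varepsilon=\varepsilon(d,Q,L,\delta)\in(0,\alpha_c)$ such that an admissible $w$ is mixing at level $\alpha$ whenever $\alpha_c\le\alpha\le\alpha_c+\varepsilon$ and $\delta_L(w,\alpha)\ge\delta$.
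\end{Prop}

\begin{Prop}\label{p:weak}
For every $R$ there is $\delta=\delta(d,Q,R)>0$ such that an admissible $w$ of range $R$ is mixing at level $\alpha$ whenever $\alpha\le2\alpha_c$ and $\delta_{3R}(w,\alpha)\le\delta$.
\end{Prop}

\begin{proof}[Proof of Theorems~\ref{t:one} and~\ref{t:two}]
Levels below $\alpha_c$ are covered by~\cite{HTH}, and again in Section~\ref{s:dfs}.
If $w$ is non-trivial, then $\delta_L(w,\alpha_c)>0$ for some $L$.
As $w$ is decreasing, $\delta_L(w,\alpha)$ increases with $\alpha$, and Proposition~\ref{p:strong} gives Theorem~\ref{t:one}.
For Theorem~\ref{t:two}, take $\delta$ from Proposition~\ref{p:weak} and then $\varepsilon$ from Proposition~\ref{p:strong} with $L=3R$.
At each level in $[\alpha_c,\alpha_c+\varepsilon]$, one of the two propositions applies.
\end{proof}

\subsection{Applications}

\subsubsection{Continuum random cluster model}
For $q>1$, this model has $\alpha=\lambda q$ and $w(X\mid\gamma)=q^{-k}$, where $k$ is the number of components of $\gamma$ met by $X$.
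It is admissible and non-trivial, and it has infinite range.
For bounded radii, Theorem~\ref{t:one} gives uniqueness and mixing for $\lambda\le(\alpha_c+\varepsilon)/q$, in place of $\lambda<\alpha_c/q$.

\subsubsection{Interactions between neighbours}
Suppose that $w(X\mid\gamma)$ depends only on $\gamma\cap N(X)$.
Then $w$ has range $2$, and Theorem~\ref{t:two} gives one margin for all such admissible models.
Examples are the Strauss and area-interaction models, and the Widom--Rowlinson model with colours encoded by the labels.
Another is the Quermass model without Euler term and with radii bounded away from zero, for which (Dom) is checked in~\cite{HTH}.
The margin does not depend on the parameters of the interaction.

\subsection{Discussion}

The labels in Theorem~\ref{t:three} can be stored in the radii.
Give the ball with label $m$ the radius $(1+am)/2$, with $a>0$ small, and keep the same $w$ as a function of centres and labels.
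Then (Loc) still holds, and $\alpha_c$ drops by a factor of at most $(1+a)^d$.
So, for unlabelled balls as well, the condition $\alpha<\alpha_c(d,Q)$ of~\cite{HTH} cannot be replaced by $\alpha<C\alpha_c(d,Q)$ for any constant $C>1$.

Non-triviality only excludes Poisson processes and interactions that act on infinite configurations alone.
Indeed, suppose that $w$ is trivial and that $w(\pi\mid\gamma)=\lim_n w(\pi\mid\gamma_{B(0,n)})$.
Gibbs states are locally absolutely continuous with respect to $\Pi$, and $w(\pi\mid\gamma)\ge w(\pi\cup\gamma)$ for finite $\gamma$.
Hence their conditional distributions are almost surely Poisson, and the Gibbs state is unique at every level.

Our margins are very small, and we do not improve the explicit bounds of~\cite{BL,MP,GJ} for repulsive pair potentials.
Unlike~\cite{HTH}, we assume translation invariance and bounded radii.
We do not know whether Theorem~\ref{t:one} holds for all radius laws with a finite $d$-th moment.

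\section{The coupling}\label{s:thin}

\subsection{Sequential thinning}

We use a variant of the thinning of~\cite{HTH,LO} and include its short proof.
Order $S$ by means of an injective Borel map into $\RR$.
Fix $\Lambda_1\subseteq\Lambda_2$ and $\gamma^1,\gamma^2$ as in~\eqref{e:mix}.
Let $\eta$ have law $\Pi_{\Lambda_2}$, and give its balls independent uniform \emph{marks} $t_X\in[0,1]$.
Put
\begin{equation}\label{e:p}
 p(X\mid U,\Gamma):=\frac{\int w(\xi\cup X\mid\Gamma)\,\MM_U(\dd\xi)}{\int w(\xi\mid\Gamma)\,\MM_U(\dd\xi)}
 =\int w(X\mid\Gamma\cup\xi)\,\mu_{U,\Gamma}(\dd\xi).
\end{equation}

An \emph{exploration} updates an unexplored set $U$ and two configurations $\Gamma^1,\Gamma^2$, starting from $U=\Lambda_2$ and $\Gamma^i=\gamma^i$.
At each step it chooses a \emph{zone} $A\subseteq U$ as a measurable function of the past.
If $\eta_A=\emptyset$, it removes $A$ from $U$.
Otherwise the first ball $X$ of $\eta_A$ is \emph{found}, and the part of $A$ up to and including $X$ is removed from $U$.
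Then, with the updated $U$, the ball $X$ is \emph{kept by $i$}, that is, added to $\Gamma^i$, if $t_X\le p(X\mid U,\Gamma^i)$.

\begin{Lem}\label{l:thin}
Suppose that the exploration stops after almost surely finitely many steps.
Then the balls kept by $i$, together with a sample from the final $\mu_{U,\Gamma^i}$, have law $\mu_{\Lambda_2,\gamma^i}$.
\end{Lem}

\begin{proof}
For bounded measurable $f$, we show that $\int f(\Gamma^i\cup\xi)\,\mu_{U,\Gamma^i}(\dd\xi)$ is a martingale along the steps.
Given the past, $\eta_U$ is a marked Poisson process, by induction.
Write $\Gamma=\Gamma^i$ and $T=\nu(A)$.
As $\nu$ is diffuse, $A$ is, up to null sets, the image of an increasing measure preserving map $t\mapsto X_t$ on $[0,T]$.
Let $U_t$ be $U$ without $\{X_s:s\le t\}$, let $p_t=p(X_t\mid U_t,\Gamma)$, and let
\[
 m_t=\int f(\Gamma\cup\xi)\,\mu_{U_t,\Gamma}(\dd\xi),\qquad
 m_t^+=\int f(\Gamma\cup X_t\cup\xi)\,\mu_{U_t,\Gamma\cup X_t}(\dd\xi).
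\]
Put $Z_t=\int w(\xi\mid\Gamma)\,\MM_{U_t}(\dd\xi)\ge1$.
Decomposing according to the first ball of $\xi_A$ and using~\eqref{e:chain} gives
\[
 Z_tm_t=Z_Tm_T+\alpha\int_t^TZ_sp_sm_s^+\,\dd s,\qquad Z_t=Z_T+\alpha\int_t^TZ_sp_s\,\dd s .
\]
Hence $m_t$ is absolutely continuous with $m_t'=-\alpha p_t(m_t^+-m_t)$.
Integrating the derivative of $e^{-\alpha t}m_t$ yields
\[
 m_0=e^{-\alpha T}m_T+\int_0^T\alpha e^{-\alpha t}\bigl(p_tm_t^++(1-p_t)m_t\bigr)\,\dd t .
\]
The right side is the conditional mean after the step.
\end{proof}

Taking $A=U$ at each step shows that every $\mu_{U,\Gamma}$ is stochastically dominated by $\Pi_U$.
If an exploration ends with $\mu_{U,\Gamma^1}=\mu_{U,\Gamma^2}$, we use the same final sample for both processes and obtain
\begin{multline}\label{e:tv}
 |\mu_{\Lambda_2,\gamma^1}(E)-\mu_{\Lambda_2,\gamma^2}(E)|\\
 \le\PP(\text{some ball centred in $\Lambda_1$ is kept by exactly one process}).
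\end{multline}

\subsection{Depth-first exploration}\label{s:dfs}

Call a found ball \emph{active} if at least one process keeps it.
Let $\Sigma$ be the set of balls centred in $\Lambda_2$ within distance $2$ of $\Lambda_2^c$.
Choose the zone $N(Y)\cap U$, where $Y$ is the most recently found active ball for which this set has positive measure.
If there is no such $Y$, choose $\Sigma\cap U$.
Stop when this set is null as well.

Each step finds a ball or exhausts one of finitely many zones, so the exploration stops.
At the end almost no ball of $U$ meets $\Gamma^1\cup\Gamma^2$, so (Loc) gives~\eqref{e:tv}.
Every active ball is connected in $\eta$ to $\eta_\Sigma$.
By Theorem~\ref{t:sub}, the model is therefore mixing when $\alpha<\alpha_c$.

\section{Proof of Proposition~\ref{p:strong}}\label{s:trap}

Throughout this section $\alpha_c\le\alpha\le2\alpha_c$ and $\delta_L(w,\alpha)\ge\delta$.
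Constants depend only on $d,Q,L,\delta$.

\subsection{Loss of weight}

For bounded $F\subseteq\RR^d$, let $[F]$ be the set of balls contained in $F$, and put
\[
 D(X,F):=\int\bigl(w(\pi)-w(\pi\cup X)\bigr)\,\MM_{[F]}(\dd\pi).
\]
The integrand is non-negative, so $D$ increases with $F$.
Let $\ell=\sqrt d\,L+1$.
For a unit vector $u$ and $h>0$, let
\[
 C_u(X):=\{y\in B(x,\ell):\langle y-x,u\rangle\le r-4h\}.
\]
By translation invariance, $D(X,C_u(X))$ does not depend on the centre of $X$.

\begin{Lem}\label{l:loss}
There are constants $h\in(0,1)$ and $\delta_0,q_0>0$ such that, for every $u$, the set
$I_u:=\{(r,m):r\ge h,\ D(X,C_u(X))\ge\delta_0\}$
satisfies $Q(I_u)\ge q_0$.
\end{Lem}

\begin{proof}
Let $\pi$ have law $\Pi_{[0,L)^d}$ and order its balls by the height $\langle x,u\rangle+r$.
The probability that some radius is below $h$, or that two heights are within $4h$, is at most $C(Q(r<h)+h)$.
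Choose $h$ so that this is at most $\delta/2$.
Outside this event, the set $\pi_{<X}$ of balls lower than $X$ lies in $[C_u(X)]$ for every $X\in\pi$.
The identity
\[
 1-w(\pi)=\sum_{X\in\pi}\bigl(w(\pi_{<X})-w(\pi_{<X}\cup X)\bigr)
\]
and the Mecke formula then give
\[
 \delta/2\le\alpha L^d\int\one_{\{r\ge h\}}D(X,C_u(X))\,Q(\dd(r,m)).
\]
Put $\delta_0=\delta/(8\alpha_cL^d)$, so that the last integral is at least $2\delta_0$.
Its integrand is at most $\exp(2\alpha_c|B(0,\ell)|)$, and the claim follows.
\end{proof}

\subsection{Traps}

Fix the constants
\[
 \rho:=(\ell+1)^2/h+20,\qquad v:=2\alpha_c|B(0,2\rho)|,\qquad \tau:=\delta_0e^{-2v}/2 .
\]
Let $\cZ$ be the finite set of $z\in\ZZ^d$ with $\dist(z,\Lambda_1\cup\Lambda_2^c)\ge10\rho$.
For $z\in\cZ$, let $W_z$ be the set of balls centred in $B(z,2\rho)$, and put $d_z(X):=|x-z|-r$.

\begin{Def}
An ordered pair $(Y,X)$ of neighbours in $\eta$ is a \emph{$z$-trap} if $s:=d_z(Y)\in[\rho,\rho+5]$ and, with $F:=B(z,s-h)$ and $G:=F\cup B(X)$,
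\begin{enumerate}
\item[(T1)] $t_X>1-\tau$ and $t_Y>1-\tau$;
\item[(T2)] $Y$ has exactly two neighbours in $\eta$;
\item[(T3)] $X$ meets $F$, the balls of $\eta$ cover $F$, and every ball of $\eta\setminus Y$ meeting $G$ has at least three neighbours in $\eta$;
\item[(T4)] $D(X,F)\ge\delta_0$.
\end{enumerate}
\end{Def}

We have $G\cup B(Y)\subseteq B(z,\rho+7)$.
So $z$-traps consist of balls of $W_z$ and depend only on the marked balls in $W_z$.

Attach a \emph{switch} $\sigma_z\in\{0,1\}$ to each $z\in\cZ$.
For neighbours $Y,X\in\eta$, the directed edge $Y\to X$ is \emph{closed} if $(Y,X)$ is a $z$-trap for some $z$ with $\sigma_z=1$.
Otherwise it is \emph{open}.
A ball is \emph{reachable} if it is the end of an open path starting in $\eta_\Sigma$.
Let $\cE$ be the event that some ball centred in $\Lambda_1$ is reachable.
It is decreasing in $\sigma$.

\begin{Lem}\label{l:trap}
If all switches are on, then every active ball of the depth-first exploration is almost surely reachable.
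\end{Lem}

\begin{proof}
We use induction on the order of discovery.
Balls of $\Sigma$ are reachable.
Let $X$ be found in the zone of an active, hence reachable, ball $Y$.
We may assume that $(Y,X)$ is a $z$-trap.

Suppose first that an earlier active ball $Y'\ne Y$ meets $G$.
The set $G$ is connected, and it is covered by the balls of $\eta\setminus Y$ that meet it, because $Y$ misses $F$.
These balls therefore form a connected graph containing $Y'$ and $X$.
By (T3) none of them satisfies (T2), so all edges leaving them are open.
Thus $X$ is reachable.

Suppose now that no earlier active ball other than $Y$ meets $G$.
We show that $X$ is not active.
As $Y\notin\Sigma$, it was found in the zone of an earlier ball, which by (T2) is its only neighbour besides $X$.
Hence $X$ is found in the step immediately after $Y$.
Let $U$ and $U'$ be the unexplored sets just after these two discoveries.
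Then $V:=U\setminus W_z=U'\setminus W_z$.
Also $[F]\subseteq U'$, since only $\Sigma$ and neighbours of earlier active balls have been explored.

Fix $i$ and let $\Gamma$ be the value of $\Gamma^i$ before $Y$ was found.
No ball of $\Gamma$ or of $V$ meets $G$.
Let $\widehat Y=\{Y\}$ if $Y$ is kept by $i$, and $\widehat Y=\emptyset$ otherwise.
Put
\[
 Z_0=\int w(\zeta\mid\Gamma)\,\MM_V(\dd\zeta),\qquad Z_1=\int w(\zeta\cup\widehat Y\mid\Gamma)\,\MM_V(\dd\zeta)\le Z_0 .
\]
Since $w$ is decreasing and $\alpha\nu(W_z)\le v$,
\begin{equation}\label{e:den}
 \int w(\xi\mid\Gamma)\,\MM_U(\dd\xi)\le e^vZ_0,\qquad \int w(\xi\cup\widehat Y\mid\Gamma)\,\MM_{U'}(\dd\xi)\le e^vZ_0 .
\end{equation}
If $Y$ is kept by $i$, then $1-p(Y\mid U,\Gamma)<\tau$ by (T1), so
\begin{equation}\label{e:Y}
 Z_0-Z_1\le\int\bigl(w(\xi\mid\Gamma)-w(\xi\cup Y\mid\Gamma)\bigr)\,\MM_U(\dd\xi)\le\tau e^vZ_0 .
\end{equation}
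Otherwise $Z_0-Z_1=0$.
In both cases $w(\widehat Y\mid\Gamma)>0$, and~\eqref{e:chain} gives
\[
 1-p(X\mid U',\Gamma\cup\widehat Y)
 =\frac{\int\bigl(w(\xi\cup\widehat Y\mid\Gamma)-w(\xi\cup\widehat Y\cup X\mid\Gamma)\bigr)\,\MM_{U'}(\dd\xi)}{\int w(\xi\cup\widehat Y\mid\Gamma)\,\MM_{U'}(\dd\xi)} .
\]
The integrand in the numerator is non-negative.
Restrict it to $\xi=\zeta\cup\pi$ with $\zeta\subseteq V$ and $\pi\subseteq[F]$.
By (Loc) and monotonicity,
\begin{align*}
 w(\zeta\cup\pi\cup\widehat Y\mid\Gamma)&=w(\zeta\cup\widehat Y\mid\Gamma)\,w(\pi),\\
 w(\zeta\cup\pi\cup\widehat Y\cup X\mid\Gamma)&\le w(\zeta\cup\pi\cup X\mid\Gamma)=w(\zeta\mid\Gamma)\,w(\pi\cup X).
\end{align*}
By (T4) and~\eqref{e:Y}, the numerator is therefore at least
\[
 Z_0D(X,F)-(Z_0-Z_1)\int w(\pi)\,\MM_{[F]}(\dd\pi)\ge Z_0(\delta_0-\tau e^{2v})=Z_0\tau e^{2v}.
\]
With~\eqref{e:den} we get $p(X\mid U',\Gamma\cup\widehat Y)\le1-\tau<t_X$.
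So neither process keeps $X$.
\end{proof}

\subsection{A differential inequality}

The \emph{bulk} is the union of the cubes $z+[0,1)^d$, $z\in\cZ$.
In this subsection $\eta$ has intensity $\beta\nu$ in the bulk and $\alpha\nu$ in the rest of $\Lambda_2$.
The definition of traps is unchanged.
The switches are independent of $\eta$ and of each other, and each is on with probability $q$.
Let $\theta(\beta,q):=\PP(\cE)$.

\begin{Lem}\label{l:diff}
There is a constant $C_0$ such that $\partial_\beta\theta\le-C_0\,\partial_q\theta$ for $\beta\in[\alpha_c/2,\alpha]$ and $q\in[0,1/2]$.
\end{Lem}

\begin{proof}
Call $z$ \emph{pivotal} if $\cE$ holds with $\sigma_z=0$ and fails with $\sigma_z=1$.
Russo's formula and its Poisson version~\cite[Theorem 19.1]{LP} give
\[
 -\partial_q\theta=\sum_{z\in\cZ}\PP(z\text{ pivotal}),\qquad
 \partial_\beta\theta\le\int_{\rm bulk}\PP\bigl((\eta\cup X_*,\sigma)\in\cE,\ (\eta,\sigma)\notin\cE\bigr)\,\nu(\dd X_*),
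\]
where $X_*$ carries an independent mark.
Fix $X_*$, centred in $z+[0,1)^d$, and let $\cZ_z=\cZ\cap B(z,4\rho)$.
It suffices to bound the last integrand by $C\sum_{z'\in\cZ_z}\PP(z'\text{ pivotal})$.

\medskip\noindent\emph{Step 1: turning off nearby switches.}
Let $\sigma^0$ be $\sigma$ with all switches in $\cZ_z$ turned off, and let
\[
 \cA:=\{(\eta\cup X_*,\sigma^0)\in\cE,\ (\eta,\sigma^0)\notin\cE\}.
\]
Suppose that the event in the integrand occurs and $\cA$ does not.
Then $(\eta,\sigma)\notin\cE$ and $(\eta,\sigma^0)\in\cE$.
Turning off the switches of $\cZ_z$ one at a time, we meet a pivotal one.
Since $q\le1/2$, turning off a fixed subset of $\cZ_z$ produces a law with density at most $2^{|\cZ_z|}$.
So it remains to prove
\begin{equation}\label{e:goal}
 \PP(\cA)\le C\,\PP\bigl(z\text{ is pivotal for }(\eta,\sigma^0)\bigr).
\end{equation}
Under $\sigma^0$, every edge with an end in $W_z$ is open, and the states of the other edges do not depend on the balls in $W_z$.
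In particular $\cA$ does not depend on the marks in $W_z$, which we forget for now.

\medskip\noindent\emph{Step 2: a local modification.}
Assume $\cA$, and let $\cR$ be the set of reachable balls of $(\eta,\sigma^0)$.
Take a shortest open path in $(\eta\cup X_*,\sigma^0)$ from $\Sigma$ to a ball centred in $\Lambda_1$.
It passes through $X_*$.
Its parts $P^-$ and $P^+$ before and after $X_*$ satisfy $P^-\subseteq\cR$ and $P^+\cap\cR=\emptyset$.

Along $P^-$, the function $d_z$ starts above $\rho+5$, ends below $\rho$, and drops by at most $2$ at each step.
Let $s_0>\dots>s_n$ be those of its strict record minima that lie in $[\rho,\rho+5]$.
Then $s_0-s_n>1$, so $s_{j-1}-s_j\ge2^{-(n-j+1)}$ for some $j\ge1$.
Put
\[
 k=n-j,\qquad s=s_j,\qquad g=h2^{-k-1},\qquad F=B(z,s-h),
\]
and let $Y$ be the ball that sets the record $s$.
All balls before $Y$ on $P^-$ have $d_z\ge s+g$.
At least $k$ balls after $Y$ on $P^-$ lie in $W_z$.
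The first ball of $P^+$ meets $F$, since it meets $X_*$.

We delete the set $\zeta^-$ of all balls of $\eta\cap W_z$ except the following: those of $P^-$ up to and including $Y$, and those of $P^+$ from its last ball meeting $F$ onwards.
Thus $|\zeta^-|\ge k$.
We then insert a set $\zeta^+$ consisting of a ball $X$ and a net.

Let $u$ be the direction from $z$ to the centre of $Y$, so that $z+su\in B(Y)$.
Take $X$ with $(r,m)\in I_u$ and with centre within $g/4$ of $z+(s-r+g/2)u$.
As $r\ge h\ge2g$, the ball $X$ contains $z+su$, meets $F$, and lies in the interior of $B(z,s+g)$.
Seen from $z$, a point of $C_u(X)$ has $u$-coordinate in $[0,s-3h]$ and distance at most $\ell+1$ from the axis $\RR u$.
The choice of $\rho$ gives $(s-3h)^2+(\ell+1)^2\le(s-h)^2$.
Hence $C_u(X)\subseteq F$ and $D(X,F)\ge\delta_0$.

For the net, fix once and for all $r_0\ge h$ with $Q(r_0\le r\le r_0+h/4)>0$, and a grid of cubes of diameter $h/4$.
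In each grid cube contained in $B(z,s-r_0-h/2)$, put the centres of four balls with radii in $[r_0,r_0+h/4]$.
These balls meet $F$ and lie in the interior of $B(z,s)$.
Each point of $F$ is within distance $r_0$ of all points of one of these cubes, so the net covers $F$ four times.

Let $\omega'=(\eta\setminus\zeta^-)\cup\zeta^+$.
We claim that $(Y,X)$ satisfies (T2)--(T4) in $\omega'$.
Property (T4) was shown above.
The ball $Y$ misses the net.
Edges at $Y$ are open under $\sigma^0$, so $Y$ misses $P^+$ and, by minimality, all earlier balls of $P^-$ except its predecessor.
This gives (T2).
A ball meeting $F$ has at least three neighbours in the net.
A ball other than $Y$ that meets $X$ but not $F$ is an interior ball of the retained part of $P^+$.
It has two neighbours on that path and the neighbour $X$.
This gives (T3).

Under $\sigma^0$, the event $\cE$ holds in $\omega'$: follow $P^-$ to $Y$, then $X$, the net and the retained part of $P^+$.
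Now suppose that $X$ and $Y$ have marks above $1-\tau$, and turn on $\sigma_z$.
The only edge from $\cR\setminus\zeta^-$ to $\zeta^+$ is $Y\to X$, and it is closed.
Every open edge between old balls was already open in $(\eta,\sigma^0)$.
So all reachable balls lie in $\cR$, and $\cE$ fails.

Let $\cA'$ be the event that $z$ is pivotal for $(\eta,\sigma^0)$ with conditional probability at least $\tau^2$, given everything but the marks in $W_z$.
We have shown that $(\omega',\sigma)\in\cA'$.

\medskip\noindent\emph{Step 3: the cost of the modification.}
Let $\MM'$ be the analogue of $\MM_{W_z}$ for the present intensity of $\eta$, which lies between $\alpha_c/2$ and $2\alpha_c$.
The size of the net is bounded by a constant, and $Q(I_u)\ge q_0$.
So the allowed sets $\zeta^+$ have $\MM'$-measure at least $c\,2^{-dk}\ge c\,2^{-d|\zeta^-|}$.
The balls of $\omega'$ meeting $F$ are those of $\zeta^+$ and one more.
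Hence, for a constant $n_0$, the set $\zeta^+$ is contained in the set $\mathcal N(\omega')$ of the $n_0$ balls of $\omega'$ with smallest $d_z$ (all balls, if there are fewer).
This gives the pointwise bound
\[
 c\,\one_{\cA}\le\sum_{\zeta^-\subseteq\eta\cap W_z}2^{d|\zeta^-|}\int\one\{(\omega',\sigma)\in\cA',\ \zeta^+\subseteq\mathcal N(\omega')\}\,\MM'(\dd\zeta^+).
\]
Take expectations and apply~\eqref{e:mecke} twice, to $\zeta^-$ and then in reverse to $\zeta^+$:
\[
 c\,\PP(\cA)\le\int2^{d|\zeta|}\,\MM'(\dd\zeta)\;\EE\Bigl[\one_{\cA'}\,2^{|\mathcal N(\eta)|}\Bigr]\le e^{2^dv}\,2^{n_0}\,\PP(\cA').
\]
The probability on the right of~\eqref{e:goal} is at least $\tau^2\PP(\cA')$, so~\eqref{e:goal} follows.
\end{proof}

\subsection{Conclusion}

Put $\varepsilon=\min\{1/(4C_0),\alpha_c/4\}$ and let $\alpha\le\alpha_c+\varepsilon$.
By Lemma~\ref{l:diff} and $\partial_q\theta\le0$, the function $t\mapsto\theta(\alpha-2\varepsilon t,(1-t)/2)$ is non-decreasing on $[0,1]$.
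With~\eqref{e:tv} and Lemma~\ref{l:trap},
\[
 |\mu_{\Lambda_2,\gamma^1}(E)-\mu_{\Lambda_2,\gamma^2}(E)|\le\theta(\alpha,1)\le\theta(\alpha,1/2)\le\theta(\alpha-2\varepsilon,0).
\]
Let $\Delta=\dist(\Lambda_1,\Lambda_2^c)$.
All points at distance between $11\rho$ and $\Delta-11\rho$ from $\Lambda_1$ lie in the bulk.
So $\cE$ requires a path of bulk balls that starts within $11\rho+2$ of $\Lambda_1$ and travels a distance of at least $\Delta-22\rho-4$.
The bulk intensity is $\alpha-2\varepsilon\le\alpha_c-\varepsilon$.
Theorem~\ref{t:sub} and a union bound over unit cubes give~\eqref{e:mix}.\qed

\section{Proof of Proposition~\ref{p:weak}}\label{s:weak}

Here constants depend only on $d,Q,R$.
Call a ball a \emph{disagreement} if exactly one process keeps it.
As zone, take all balls of $U$ centred within distance $R$ of $\Lambda_2^c$ or of the centre of a disagreement.
Stop when this set is null.
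Since $w$ has range $R$, the final specifications agree and~\eqref{e:tv} holds.
Every disagreement is joined to $\Lambda_2^c$ by a chain of disagreements with steps of length at most $R$.

Let $C_j=Rj+[0,R)^d$ and $C_j^+=Rj+[-R,2R)^d$ for $j\in\ZZ^d$.
Extend $\eta$ to all of $\RR^d$, let $\eta'$ be an independent copy, and put
\[
 g_j:=\EE\bigl[w\bigl((\eta\cup\eta')_{C_j^+}\bigr)\bigm|\eta\bigr].
\]
Suppose that $X$ is found in $C_j$ and that $C_j^+\subseteq\Lambda_2$.
By the finite range and~\eqref{e:chain}, $w(X\mid\omega)\ge w(\omega_{C_j^+}\cup X)$ for every $\omega$.
The right side is decreasing in $\omega$.
Moreover, $(\Gamma^i\cup X)_{C_j^+}\subseteq\eta$, and $\mu_{U,\Gamma^i}$ is dominated by $\Pi_U$.
So~\eqref{e:p} gives $p(X\mid U,\Gamma^i)\ge g_j$ for $i=1,2$.
Thus $X$ can be a disagreement only if $t_X>g_j$.

Call $C_j$ \emph{bad} if some $X\in\eta_{C_j}$ has $t_X>g_j$.
This depends only on the marked balls in $C_j^+$.
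The density of $(\eta\cup\eta')_{C_j^+}$ with respect to $\Pi_{C_j^+}$ has bounded second moment.
Two applications of the Cauchy--Schwarz inequality give
\[
 \EE(1-g_j)\le C\delta^{1/2},\qquad
 \PP(C_j\text{ bad})\le\EE\bigl[|\eta_{C_j}|(1-g_j)\bigr]\le C\delta^{1/4}.
\]
A disagreement in $\Lambda_1$ produces a self-avoiding path of $n\ge c\dist(\Lambda_1,\Lambda_2^c)-C$ bad cubes, consecutive cubes touching, whose first cube meets $\Lambda_1$.
At least $3^{-d}n$ of its cubes have disjoint enlargements $C_j^+$.
So the probability of such a path is at most $C\,n(\Lambda_1)\,3^{dn}(C\delta^{1/4})^{3^{-d}n}$.
For small $\delta$ this gives~\eqref{e:mix}.\qed

\section{Proof of Theorem~\ref{t:three}}\label{s:opt}

\subsection{The model}

Fix $\alpha_0\in(\alpha_c,\alpha)$.
We will choose a large $M$ and then a much larger $L$.
Put $\varrho=M/L^d$ and $R=6\sqrt d\,L$, with $L$ so large that $\alpha_0+2\varrho\le\alpha$.
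Split the labels into four intervals, the first three of lengths $\alpha_0/\alpha$, $\varrho/\alpha$ and $\varrho/\alpha$.
Call the corresponding balls \emph{neutral}, \emph{red}, \emph{blue} and \emph{idle}.
Red and blue balls are \emph{coloured}.
Idle balls do not interact.

A \emph{link} is a path of diameter at most $R$ with two coloured ends and a non-empty interior of neutral balls.
Let $w(\pi\mid\gamma)=0$ if $\pi\cup\gamma$ contains a link that has a red end and a blue end and uses a ball of $\pi$.
Let $w(\pi\mid\gamma)=1$ otherwise.
This $w$ satisfies~\eqref{e:chain}, (Dom) and (Loc), and has range $R$.
It is invariant under isometries and under the exchange of red and blue.

\subsection{Good blocks}

Let $C_j=Lj+[0,L)^d$ and $C_j^+=Lj+[-2L,3L)^d$.
Suppose that the neutral balls centred in $C_j^+$ form exactly one component of diameter larger than $L/2$.
Call it the \emph{giant} of $j$, and let $T_j$ be the set of $x\in C_j$ such that $B(x,1/2)$ meets it.

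We repeatedly use the following observation.
Every ball of a connected set of diameter larger than $L/2$ lies in a connected subset of diameter in $(L/2,L/2+1]$.
To see this, grow the subset one ball at a time.

Let $2\vartheta>0$ be the probability that $B(0,1/2)$ meets an infinite component of Poisson neutral balls.
Call $j$ \emph{good} if it has a giant and $|T_j|\ge\vartheta L^d$.
By the observation, $T_j$ contains every $x\in C_j$ for which $B(x,1/2)$ meets an infinite neutral component.
So Theorem~\ref{t:sup} and the ergodic theorem show that the Poisson probability $b_L$ of not being good tends to $0$ as $L\to\infty$.
Call $j$ \emph{very good} if all $j'$ with $\|j'-j\|_\infty\le6\sqrt d+1$ are good.
The \emph{link graph} has the coloured balls as vertices and the links as edges.

\begin{Lem}\label{l:geo}
Let $L$ be large.
\begin{enumerate}
\item[(a)] If $j$ and $j'$ are good and $\|j-j'\|_\infty\le1$, then two coloured balls centred in $T_j$ and $T_{j'}$ are linked.
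\item[(b)] There is $C_1=C_1(d)$ such that a coloured ball added in a very good block is linked to at most $C_1$ components of the link graph.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Apply the observation to a ball of the giant of $j$ that meets the first coloured ball.
The resulting set lies in $C_{j'}^+$, so it belongs to both giants.
Hence the two coloured balls are joined by neutral balls centred in $C_j^+\cup C_{j'}^+$, a set of diameter at most $R$.

(b) Let $Y$ be linked to the added ball $X$.
Consider the component of the whole neutral configuration that contains the interior of the link.
If its diameter is at most $L/2$, all coloured balls meeting it are linked to each other, and $X$ meets at most $3^d$ neutral components.
If its diameter is larger, the observation shows that $Y$ is centred in $T_{j'}$, where $j'$ is the block of $Y$.
This block is one of boundedly many good blocks near $X$, and (a) applies with $j=j'$.
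\end{proof}

\subsection{Two Gibbs states}

Let $J_n=\{-n,\dots,n\}^d$, and call $j$ \emph{outer} if $\|j\|_\infty=n$.
Take Poisson neutral and idle balls in all of $\RR^d$, and Poisson coloured balls in the blocks of $J_n$.
Let $P_n$ be their law conditioned on having no blue ball in an outer block and no link between a red and a blue ball.
It has the conditional distributions $\mu$ away from the outer blocks.

Write $\omega$ for the neutral balls and $\chi$ for the coloured balls with their colours forgotten.
Let $k(\omega,\chi)$ be the number of components of the link graph with no ball in an outer block.
There are $2^{k}$ allowed colourings.
So, under $P_n$, the pair $(\omega,\chi)$ has density proportional to $2^{k}$ with respect to independent Poisson processes of intensities $\alpha_0$ and $\varrho$.
Given $(\omega,\chi)$, these $k$ components are red or blue with equal probability, and all others are red.

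We first bound the effect of the weight $2^k$ on the neutral balls.
Let $V$ be bounded, let $V^R$ be its $R$-neighbourhood, and let $\omega'=\omega\setminus V$.
Links through $V$ have both ends in $V^R$, so
\[
 k(\omega',\chi)-|\chi_{V^R}|\le k(\omega,\chi)\le k(\omega',\chi).
\]
Let $Z(\omega)$ be the Poisson mean of $2^{k(\omega,\chi)}$ over $\chi$.
Adding a coloured ball raises $k$ by at most one.
Hence $|\chi_{V^R}|$ has mean at most $2\varrho|V^R|$ under the law weighted by $2^{k(\omega',\chi)}$.
Jensen's inequality gives $e^{-2\varrho|V^R|}Z(\omega')\le Z(\omega)\le Z(\omega')$.
Therefore every event $\mathcal B$ determined by $\omega_V$ satisfies
\begin{equation}\label{e:neutral}
 P_n(\mathcal B)\le e^{2\varrho|V^R|}\,\Pi(\mathcal B).
\end{equation}

Whether $j$ is very good is determined by the neutral balls in a cube of side $CL$, where now $C$ depends only on $d$.
Any $J'\subseteq J_n$ has a subset of size at least $|J'|/C$ for which these cubes are disjoint.
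Apply~\eqref{e:neutral} to their union and recall that $\varrho L^d=M$.
If $Ce^{CM}b_L<1$, we obtain
\begin{equation}\label{e:bad}
 P_n(\text{no $j\in J'$ is very good})\le\bigl(Ce^{CM}b_L\bigr)^{|J'|/C}.
\end{equation}

Next fix $\omega$ and a set $J''\subseteq J_n$ of very good blocks, and let $T=\bigcup_{j\in J''}T_j$.
By Lemma~\ref{l:geo}(b), adding a coloured ball in $T$ lowers $k$ by at most $C_1$.
Conditioning on $\chi\setminus T$ then gives
\begin{equation}\label{e:void}
 P_n(\chi_T=\emptyset\mid\omega)\le\exp\bigl(-2^{-C_1}\varrho|T|\bigr)\le\exp\bigl(-2^{-C_1}\vartheta M|J''|\bigr).
\end{equation}

Call $j\in J_n$ \emph{occupied} if it is good and $\chi_{T_j}\ne\emptyset$.
Let $J\subseteq J_n$ and sum over the possible sets $J'\subseteq J$ of blocks that are not very good.
By~\eqref{e:bad} and~\eqref{e:void},
\[
 P_n(\text{no $j\in J$ is occupied})\le p^{|J|},\qquad p:=e^{-2^{-C_1}\vartheta M}+\bigl(Ce^{CM}b_L\bigr)^{1/C}.
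\]
Choosing first $M$ and then $L$, we make $p$ as small as we wish, uniformly in $n$.

Consider the planar section $J_n\cap(\ZZ^2\times\{0\}^{d-2})$.
Suppose that no nearest neighbour path of occupied blocks joins $0$ to an outer block in this section.
Then either $0$ is unoccupied, or a circuit of unoccupied blocks, with diagonal steps allowed, surrounds $0$.
For small $p$ this has probability at most $p+\sum_{l\ge4}l\,8^lp^l\le1/2$.
By Lemma~\ref{l:geo}(a), with probability at least $1/2$ some coloured ball in $C_0$ is thus connected by links to an outer block.
The colouring rule now gives
\[
 \int\bigl(\#\{\text{red balls in }C_0\}-\#\{\text{blue balls in }C_0\}\bigr)\,\dd P_n\ge1/2 .
\]
By the compactness statement in Section~\ref{s:pre}, a subsequence of $(P_n)$ converges to a Gibbs state satisfying the same inequality.
Exchanging red and blue gives a Gibbs state for which the integral is at most $-1/2$.
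The two states are distinct.\qed

\end{document}
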